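\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\Ha}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bd}{\operatorname{bd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Axial symmetry of fractional droplets]{A short proof of axial symmetry for fractional capillarity droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihaila proved by the method of moving planes that a droplet resting on a hyperplane is almost axially symmetric if its fractional mean curvature is almost constant at each height. We give a short proof that integrates over horizontal chords instead. It needs less regularity, does not need a constant contact angle, and controls the cross sections linearly in the deficit.
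\end{abstract}

\maketitle

\section{Introduction}

A theorem of Wente \cite{Wente} says that a droplet in the half-space $H=\{x_n>0\}$ is axially symmetric if it meets $\pa H$ at a constant angle and its mean curvature is a function of the height. Mihaila \cite{Mihaila} proved a quantitative version of this theorem for the fractional mean curvature of Caffarelli, Roquejoffre and Savin \cite{CRS}. Our purpose is to give a simpler proof of her result.

For $s\in(0,1)$, the fractional mean curvature of an open set $E\subset\R^n$ at $q\in\pa E$ is
\[
\HH^s_E(q)={\rm p.v.}\int_{\R^n}\frac{\tilde\chi_E(x)}{|x-q|^{n+s}}\,dx\,,
\qquad \tilde\chi_E=\chi_{E^c}-\chi_E\,.
\]
If $E\subset H$ is a droplet with free surface $M=\overline{\pa E\cap H}$, then $\HH^s_E(q)$ blows up like $q_n^{-s}$ at the contact line $M\cap\pa H$. This is the main obstacle in \cite{Mihaila}, where curvatures have to be compared at points that approach the contact line. We will only integrate $\HH^s_E$ over $M$, and since $s<1$ the singularity is integrable.

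The dependence of $\HH_E^s$ on the horizontal variables is measured by the deficit
\[
\de_s(E)=\diam(E)^{s+1}\sup\Big\{\frac{|\HH^s_E(p)-\HH^s_E(q)|}{|p-q|}:\ p,q\in M\cap H,\ p\ne q,\ p_n=q_n\Big\}\,.
\]
We write $x=(x',x_n)$, and $\omega_k$ for the volume of the unit ball of $\R^k$. When the cross section $E_h=E\cap\{x_n=h\}$ is not empty, we let $\bd(E_h)$ be its boundary in $\{x_n=h\}$ and put
\[
r_h=\inf_{x\in\bd(E_h)}|x'|\,,\qquad R_h=\sup_{x\in\bd(E_h)}|x'|\,,\qquad D_h=\{(x',h):|x'|<r_h\}\,.
\]

\begin{theorem}\label{thm main}
Let $n\ge2$ and $0<s<\alpha<1$. Let $E\subset H$ be a nonempty bounded open set such that $M=\overline{\pa E\cap H}$ is a $C^{1,\alpha}$-hypersurface with boundary $\bd(M)=M\cap\pa H$, and suppose that the outer unit normal $\nu_E$ satisfies
\begin{equation}\label{transversal}
|\nu_E\cdot e_n|<1\qquad\text{on }\bd(M)\,.
\end{equation}
Translate $E$ horizontally so that its barycenter is on the $x_n$-axis, and set
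\begin{equation}\label{eta}
\eta=\frac{1}{2(n+s)}\,\frac{\diam(E)^{n+1}}{|E|}\,\de_s(E)\,.
\end{equation}
Then every nonempty cross section satisfies
\begin{equation}\label{pinch}
\{(x',h):|x'|<R_h-2\eta\}\subset E_h\subset\{(x',h):|x'|<R_h\}\,.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $e\in S^{n-1}\cap\pa H$ and $\rho$ is the reflection across $\pi_e=\{x\cdot e=0\}$, then
\[
|E\Delta\rho(E)|\le\sqrt{2\omega_{n-1}}\,\diam(E)^n\sqrt{\de_s(E)}\,.
\]
\item Suppose that $\de_s(E)\le1$, and let
\[
\kappa=\frac1{2n}\,\frac{\diam(E)^{n+1}}{|E|}\sqrt{\de_s(E)}\,.
\]
Then $R_h-r_h\le2\kappa$ whenever $E_h\neq\emptyset$. If $\diam(E_h)>6\kappa$, then $D_h\subset E_h$. If $\diam(E_h)\le6\kappa$, then $R_h\le5\kappa$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (a) and (b) contain \cite[Theorem 1.1]{Mihaila}, with the constants $C=\sqrt{2\omega_{n-1}}$, $\de_0=1$ and $C_0=1/(2n)$ in the notation used there. That theorem has $7\kappa$ in place of $5\kappa$. It also assumes that $E$ is connected, that $M$ is of class $C^{2,\alpha}$, and that $\nu_E\cdot e_n$ equals a constant in $(-1,1)$ on $\bd(M)$.
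\end{remark}

\begin{remark}
The inclusions \eqref{pinch} require no smallness of $\de_s(E)$. They give $R_h-r_h\le2\eta$, which is linear in the deficit, whereas the bound in \cite{Mihaila} is of order $\sqrt{\de_s(E)}$. A linear version of (a) is \eqref{linear a} below.
\end{remark}

When $\eta=0$, the two discs in \eqref{pinch} coincide, and we obtain the following.

\begin{corollary}\label{cor}
Let $E$ be as in Theorem \ref{thm main}. If $\HH^s_E(q)$ depends only on $q_n$ for $q\in M\cap H$, then the nonempty cross sections of $E$ are open $(n-1)$-dimensional balls centered on one vertical line.
\end{corollary}

The corollary applies to the capillarity model of Maggi and Valdinoci \cite{MV}. In a half-space, the Euler--Lagrange equation of that model says that $\HH^s_E(q)$ is a constant plus a multiple of $\int_{H^c}|x-q|^{-n-s}dx$, and this integral depends only on $q_n$.

We now compare our argument with earlier work. The fractional version of Aleksandrov's theorem \cite{Aleksandrov} was proved by moving planes in \cite{CFSW} and \cite{CFMN}, and the second paper also gives a linear stability estimate for closed boundaries. The proof in \cite{Mihaila}, the only earlier one we know for droplets, follows \cite{CFMN}. It distinguishes four types of contact between $M$ and its reflection, two of them on the contact line. It also needs an estimate for $\nabla\HH^s_E$ near that line, and a separate argument to show that the critical planes pass near a common axis.

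None of these steps is needed here. We fix a horizontal direction $e$, cut $E$ into chords parallel to $e$, and let $A$ be the union of the chords whose midpoints lie more than $\eta$ beyond the barycenter. We then integrate over $A$ the derivative in the direction $e$ of a regularized curvature. The deficit bounds this integral from above, and an elementary inequality for two intervals bounds it from below. The two bounds force $|A|=0$, and Theorem \ref{thm main} follows by elementary geometry.

Up to sign, this integral is the first variation of a regularized fractional perimeter when the chords in $A$ slide along their lines. The idea thus comes from continuous Steiner symmetrization \cite{Brock}, as applied to interaction energies by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. Lemma \ref{lem intervals} is a form of their monotonicity property for two intervals. Their method was applied to rotating patches in \cite{GPSY}, and to Gagliardo seminorms, through a regularization of the kernel, in \cite{DV}. Curvatures at the two ends of a chord are compared variationally by Li, Yan and Yao \cite{LYY} and by Ghomi \cite{Ghomi} in the local setting; see \cite{BFR} for a nonlocal counterpart with integrable kernels. From \cite{CFMN} we take two devices: bounding the derivative of the kernel by its value at $\diam(E)$, and comparing two radii by using the direction that joins their endpoints. What we add is the choice of $A$, together with the observation that the constant part of the differentiated kernel produces the barycenter. This turns the symmetrization argument into a uniform bound on the midpoints that is linear in the deficit.

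\section{Fractional Mean Curvature near the Contact Line}

From now on $E$ is as in Theorem \ref{thm main}, its barycenter is on the $x_n$-axis, and $d=\diam(E)$. We may assume that $\de_s(E)<\infty$. As always when one speaks of an outer normal, $E$ is understood to lie locally on exactly one side of $M\cap H$.

For $\e>0$ and $x\in\R^n$, define
\begin{equation}\label{regularized}
K_\e(z)=(|z|^2+\e^2)^{-\frac{n+s}2}\,,\qquad
\HH_\e(x)=\int_{\R^n}\tilde\chi_E(y)K_\e(x-y)\,dy\,.
\end{equation}
The function $\HH_\e$ is smooth on $\R^n$. The next lemma, which rests on the usual comparison with the tangent half-space, is all that we need to know about the contact line.

\begin{lemma}\label{lem convergence}
We have $\displaystyle\lim_{\e\to0}\int_{M\cap H}|\HH_\e-\HH^s_E|\,d\Ha^{n-1}=0$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $E$, $n$, $s$ and $\alpha$, but not on $q$ or $\e$. Since $M$ is compact and of class $C^{1,\alpha}$, there is $\Lambda>0$ such that
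\[
|(x-q)\cdot\nu_E(q)|\le\Lambda|x-q|^{1+\alpha}\qquad\forall x,q\in M\,.
\]
Fix $q\in M\cap H$, and let $\nu=\nu_E(q)$ and $T=\{x:(x-q)\cdot\nu<0\}$. The two sets
\[
U_\pm=\{x\in B_{q_n}(q):\pm(x-q)\cdot\nu>\Lambda|x-q|^{1+\alpha}\}
\]
are convex. They do not meet $\pa E$, because $B_{q_n}(q)\subset H$, and they contain $q\pm t\nu$ for small $t>0$. Hence $U_-\subset E\cap T$ and $U_+\subset E^c\cap T^c$. For $r<q_n$, the set $(E\Delta T)\cap\pa B_r(q)$ therefore lies in the band $|(x-q)\cdot\nu|\le\Lambda r^{1+\alpha}$, and has area at most $Cr^{n-1+\alpha}$. As $q_n$ is bounded,
\begin{equation}\label{tangent}
\int_{E\Delta T}\frac{dx}{|x-q|^{n+s}}\le C\int_0^{q_n}r^{\alpha-s-1}dr+C\int_{q_n}^\infty r^{-s-1}dr\le Cq_n^{-s}\,.
\end{equation}
Since $\tilde\chi_T$ is odd about $q$ almost everywhere, we can replace $\tilde\chi_E$ by $\tilde\chi_E-\tilde\chi_T$ in the definitions of $\HH^s_E(q)$ and $\HH_\e(q)$. Thus
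\[
|\HH_\e(q)-\HH^s_E(q)|\le2\int_{E\Delta T}\Big(\frac1{|x-q|^{n+s}}-K_\e(x-q)\Big)dx\,.
\]
By \eqref{tangent}, the right-hand side is at most $Cq_n^{-s}$ and tends to $0$ as $\e\to0$.

Finally, by \eqref{transversal}, the height $q_n$ is comparable to the distance from $q$ to $\bd(M)$ when $q\in M$ is near $\bd(M)$. Since $s<1$, the function $q_n^{-s}$ is integrable on $M$, and the lemma follows by dominated convergence.
\end{proof}

\section{Midpoints of Horizontal Chords}

Let $e\in S^{n-1}\cap\pa H$. A \emph{chord} is a connected component of $E\cap\ell$, where $\ell$ is a line parallel to $e$. It is an open segment, and its two endpoints lie in $M\cap H$ at the same height. For $x\in E$, let $a(x)<b(x)$ be the $e$-coordinates of the endpoints of the chord through $x$, and let
\[
c_e(x)=\frac{a(x)+b(x)}2\,.
\]
Since $E$ is open, $b$ and $-a$ are lower semicontinuous, so $c_e$ is a Borel function.

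\begin{lemma}\label{lem intervals}
Let $I,J\subset\R$ be bounded intervals with midpoints $c_I\ge c_J$, and let $\varphi:\R\to[0,\infty)$ be even and continuous. Then
\[
\int_I\int_J(u-v)\,\varphi(u-v)\,dv\,du\ge0\,.
\]
\end{lemma}

\begin{proof}
The length $w(t)$ of $I\cap(J+t)$ is a nonincreasing function of $|t-(c_I-c_J)|$, so $w(t)\ge w(-t)$ for $t\ge0$. The double integral equals $\int_0^\infty t\,\varphi(t)\,(w(t)-w(-t))\,dt$.
\end{proof}

\begin{proposition}\label{prop midpoints}
For every $e\in S^{n-1}\cap\pa H$ we have $c_e\le\eta$ almost everywhere in $E$.
\end{proposition}

\begin{proof}
After a rotation about the $x_n$-axis, we have $e=e_1$. Let $c=c_{e_1}$ and
\[
A=\{x\in E:c(x)>\eta\}\,.
\]
Both $A$ and $E\setminus A$ are unions of chords. We estimate $\int_A\pa_1\HH_\e$ from both sides.

\smallskip
\noindent\textit{Step one: the lower bound.} By \eqref{regularized}, $\HH_\e=\int_{\R^n}K_\e-2K_\e*\chi_E$, so
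\[
\pa_1\HH_\e(x)=2\int_E(x_1-y_1)\,G_\e(x-y)\,dy\,,\qquad G_\e(z)=(n+s)(|z|^2+\e^2)^{-\frac{n+s+2}2}\,.
\]
Let $g_\e$ be the value of $G_\e$ on $\{|z|=d\}$, and let $\Phi=\max\{G_\e-g_\e,0\}$. For $x,y\in E$ we have $G_\e(x-y)=g_\e+\Phi(x-y)$, and therefore
\begin{align*}
\frac12\int_A\pa_1\HH_\e
&=g_\e\int_A\int_E(x_1-y_1)\,dy\,dx+\int_A\int_A(x_1-y_1)\,\Phi(x-y)\,dy\,dx\\
&\qquad+\int_A\int_{E\setminus A}(x_1-y_1)\,\Phi(x-y)\,dy\,dx\,.
\end{align*}
All three integrands are bounded. The first term equals $g_\e|E|\int_Ac$, because $\int_Ey_1\,dy=0$ and because $c$ is the average of $x_1$ on each chord. The second term vanishes, as one sees by exchanging $x$ and $y$.

By Fubini's theorem, the third term can be computed by first integrating over a chord of $A$ and a chord of $E\setminus A$. The midpoint of the former has $e_1$-coordinate greater than $\eta$, and that of the latter has $e_1$-coordinate at most $\eta$. On such a pair of chords, $\Phi(x-y)$ is a nonnegative even function of $x_1-y_1$. The third term is thus nonnegative by Lemma \ref{lem intervals}, and
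\begin{equation}\label{lower}
\int_A\pa_1\HH_\e\ge2g_\e|E|\int_Ac\,.
\end{equation}

\smallskip
\noindent\textit{Step two: the upper bound.} Let $f_\e=|\HH_\e-\HH^s_E|$ on $M\cap H$. On a chord with left endpoint $p$ and right endpoint $q$, the integral of $\pa_1\HH_\e$ is
\[
\HH_\e(q)-\HH_\e(p)\le\frac{\de_s(E)}{d^{s+1}}\,|q-p|+f_\e(p)+f_\e(q)\,,
\]
since $p_n=q_n$. We sum over the chords of $A$ on the line $\ell_z=\R\times\{z\}$, noting that a point is an endpoint of at most two chords, and then integrate over $z\in\R^{n-1}$. The area formula for the projection of $M$ along $e_1$ gives
\[
\int_{\R^{n-1}}\sum_{q\in M\cap H\cap\ell_z}f_\e(q)\,dz=\int_{M\cap H}f_\e\,|\nu_E\cdot e_1|\,d\Ha^{n-1}\,.
\]
Hence
\begin{equation}\label{upper}
\int_A\pa_1\HH_\e\le\frac{\de_s(E)}{d^{s+1}}\,|A|+2\int_{M\cap H}f_\e\,d\Ha^{n-1}\,.
\end{equation}

\smallskip
\noindent\textit{Conclusion.} We combine \eqref{lower} and \eqref{upper} and let $\e\to0$. Lemma \ref{lem convergence} yields
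\[
\frac{2(n+s)|E|}{d^{n+s+2}}\int_Ac\le\frac{\de_s(E)}{d^{s+1}}\,|A|\,.
\]
By \eqref{eta}, this says that $\int_A(c-\eta)\le0$. Since $c>\eta$ on $A$, it follows that $|A|=0$.
\end{proof}

\section{Geometry of the Cross Sections}

\begin{proof}[Proof of \eqref{pinch}]
The set $E_h$ is bounded and relatively open, so $R_h=\sup_{x\in E_h}|x'|$ and the supremum is not attained. This is the second inclusion.

For the first, suppose that $y=(y',h)\notin E$ and $|y'|<R_h-2\eta$. Choose $x\in E_h$ with $|x'|>|y'|+2\eta$, and let $e=(x-y)/|x-y|$. This direction is horizontal, and
\[
(x+y)\cdot e=\frac{|x'|^2-|y'|^2}{|x'-y'|}\ge|x'|-|y'|>2\eta\,.
\]
Since $E$ lies on one side of $M\cap H$, there are points outside $\overline E$ arbitrarily close to $y$. The open set
\[
Z=\{z\in\R^n:\ x+z\in E,\ \ y+z\notin\overline E,\ \ (x+y+2z)\cdot e>2\eta\}
\]
is therefore not empty. For $z\in Z$, the chord through $x+z$ in the direction $e$ does not contain $y+z$. Thus $a(x+z)\ge(y+z)\cdot e$, while $b(x+z)>(x+z)\cdot e$. It follows that $c_e>\eta$ on $x+Z$, which contradicts Proposition \ref{prop midpoints}.
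\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (a)]
Both discs in \eqref{pinch} are invariant under $\rho$, so $E_h\Delta\rho(E_h)$ lies in their difference. We have $R_h\le d$, because the axis passes through the barycenter. Hence
\[
\Ha^{n-1}(E_h\Delta\rho(E_h))\le\omega_{n-1}\big(R_h^{n-1}-(R_h-2\eta)_+^{n-1}\big)\le2(n-1)\,\omega_{n-1}\,d^{n-2}\,\eta\,.
\]
The heights of the nonempty cross sections lie in an interval of length $d$. Integrating in $h$ and using \eqref{eta}, we find
\begin{equation}\label{linear a}
|E\Delta\rho(E)|\le\omega_{n-1}\,\frac{d^{2n}}{|E|}\,\de_s(E)\,.
\end{equation}
We multiply \eqref{linear a} by the trivial bound $|E\Delta\rho(E)|\le2|E|$ and take square roots to obtain (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (b)]
Since $\de_s(E)\le1$, we have $\eta\le\kappa$. The inner disc in \eqref{pinch} does not meet $\bd(E_h)$, so $R_h-r_h\le2\eta\le2\kappa$.

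If $\diam(E_h)>6\kappa$, then $R_h>3\kappa\ge2\eta$, and $he_n\in E_h$ by \eqref{pinch}. The disc $D_h$ is connected, contains $he_n$, and does not meet $\bd(E_h)$. Therefore $D_h\subset E_h$.

If $\diam(E_h)\le6\kappa$, then \eqref{pinch} gives $2(R_h-2\eta)\le6\kappa$, and so $R_h\le5\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aleksandrov} A.~D. Aleksandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. \textbf{58} (1962), 303--315.

\bibitem{BFR} A. Biswas, M.~D. Foss and P. Radu, \emph{Nonlocal ordered mean curvature with integrable kernel}, arXiv:2501.16623.

\bibitem{Brock} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. \textbf{172} (1995), 25--48.

\bibitem{CFSW} X. Cabr\'e, M.~M. Fall, J. Sol\`a-Morales and T. Weth, \emph{Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay}, J. Reine Angew. Math. \textbf{745} (2018), 253--280.

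\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CHVY} J.~A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019), 889--977.

\bibitem{CFMN} G. Ciraolo, A. Figalli, F. Maggi and M. Novaga, \emph{Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature}, J. Reine Angew. Math. \textbf{741} (2018), 275--294.

\bibitem{DV} M.~G. Delgadino and M. Vaughan, \emph{Continuous symmetrizations and uniqueness of solutions to nonlocal equations}, Anal. PDE \textbf{18} (2025), 2325--2366.

\bibitem{Ghomi} M. Ghomi, \emph{Mean curvatures and symmetry of convex hypersurfaces}, arXiv:2608.28410.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, \emph{Symmetry in stationary and uniformly rotating solutions of active scalar equations}, Duke Math. J. \textbf{170} (2021), 2957--3038.

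\bibitem{LYY} Y.~Y. Li, X. Yan and Y. Yao, \emph{Symmetry of hypersurfaces with ordered mean curvature in one direction}, Calc. Var. Partial Differential Equations \textbf{60} (2021), arXiv:1910.04348.

\bibitem{MV} F. Maggi and E. Valdinoci, \emph{Capillarity problems with nonlocal surface tension energies}, Comm. Partial Differential Equations \textbf{42} (2017), 1403--1446.

\bibitem{Mihaila} C. Mihaila, \emph{Axial symmetry for fractional capillarity droplets}, arXiv:1710.03421.

\bibitem{Wente} H.~C. Wente, \emph{The symmetry of sessile and pendent drops}, Pacific J. Math. \textbf{88} (1980), 387--397.

\end{thebibliography}

\end{document}
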